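\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbot}{{\bot\!\!\!\bot}}
\newcommand{\bbbot}{{\bot\!\!\!\bot\!\!\!\bot}}
\newcommand{\force}{\Vdash}
\newcommand{\fforce}{\Vvdash}
\newcommand{\ps}{\cdot}
\newcommand{\et}{\sqcap}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ap}{\mathsf{a}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\trl}{\vartriangleleft}
\newcommand{\ntrl}{\ntriangleleft}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\vv}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cqfd}{\hspace*{\fill}\textsc{q.e.d.}\par\smallskip}

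\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Well ordering $\mathbb{R}$ in classical realizability:\\
a short proof by enumerating stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
A proof can be run as a program once each of its axioms has been given one.
Griffin~\cite{griffin} did this for the excluded middle. Krivine's
\emph{classical realizability}~\cite{quote,panorama} does it for analysis, where
dependent choice is handled by an instruction $\varsigma$ which numbers stacks.
In~\cite{source}, Krivine treats the well ordering of $\mathbb{R}$. From a model
$\cM$ over any standard realizability algebra $\cA$, he builds a second algebra
$\cB$ and a $\cB$-model $\cN$ such that:

\smallskip\noindent
i)~a well ordering of the individuals, and one of $\cP(\NN)$, are realized in $\cN$;\\
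ii)~a realizer in $\cN$ of a formula of second order arithmetic can be converted
into one in $\cM$.

\smallskip\noindent
So a proof of such a formula from dependent choice and a well ordering of
$\mathbb{R}$ (or a non trivial ultrafilter on $\NN$) compiles into a program which
realizes it, whatever the pole of $\cA$. We give a simpler proof of this result
(theorems~\ref{main} and~\ref{programs}).

\smallskip\noindent
The hard point is that $\cN$ has no new reals. In~\cite{source}, the usual
set-theoretic argument is carried out \emph{inside} $\cM$, so each step must be
realized. One needs a choice scheme for individuals, a selection of least
witnesses, the existence and uniqueness of a decreasing sequence of conditions, the
density of the conditions deciding one formula, and a countable closure property,
which must then be verified for the forcing at hand.

\smallskip\noindent
We replace all these steps by one recursion, made \emph{outside} $\cM$
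(theorem~\ref{decision}). To decide every $Xn$, we run through the list of all
stacks. If the $k$-th stack can be a test of some $Xn$ under some additional
condition, we record such a condition under the number $k$. A program which
later meets this stack obtains $k$ from $\varsigma$, and may then use the recorded
condition. No form of choice has to be realized beforehand, and $\varsigma$
occurs only once in the construction. For this to work we take as conditions the
countable \emph{names} of sets of individuals, and not the individuals
themselves. A limit of conditions is then just their union.

\smallskip\noindent
The rest of the plan is Krivine's~\cite{source}: the product algebra, forcing with
countable chains of a fixed well ordering, and the transfer of first order
formulas. Names come from his models of set theory~\cite{zf}. Following
Miquel~\cite{miquel}, we keep the certificate of the current condition on top of
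the stack. Forcing in $\cM$ is then literally realizability in $\cN$, and the
instructions $\chi,\chi'$ of~\cite{source} are not needed. Our recursion is
analogous to the proof of Easton's lemma~\cite{easton} that a closed forcing stays
distributive after a small one.

\smallskip\noindent
Forcing over analysis with dependent choice goes back to Levin~\cite{levin}; see
also Coquand~\cite{coquand}. Krivine later realized a well ordering of
$\mathbb{R}$ by bar recursion~\cite{bar}, for one particular pole and by means of
the structure theory of~\cite{structure}. He also realized the full axiom of
choice~\cite{fullac}, in a generic extension of algebras with a parallel
instruction. We use none of these results, and no lemma of~\cite{source} is
assumed.

\smallskip\noindent
{\small{\bfseries Remark.} The modularity required in~\cite{source} is kept. The
axiom gets one program, once and for all, and the compilation acts on the term of
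the original proof without looking at its derivation.}

\section*{Realizability algebras}
This section recalls the setting and its basic facts, with proofs. We work in ZFC.

\smallskip\noindent
A \emph{realizability algebra} has a set $\Lambda$ of terms, a set $\Pi$ of stacks
and a set of processes. From $\xi,\eta\in\Lambda$ and $\pi\in\Pi$ one forms the
terms $\xi\eta$ and $\kk_\pi$, the stack $\xi\ps\pi$ and the process
$\xi\star\pi$. Application associates to the left. There are distinguished terms
$B,C,E,I,K,W,\cc$, the \emph{combinators}, and $\succ$ is the preorder generated
by nine rules:
\[
\begin{array}{lll}
\xi\eta\star\pi\succ\xi\star\eta\ps\pi &
I\star\xi\ps\pi\succ\xi\star\pi &
W\star\xi\ps\eta\ps\pi\succ\xi\star\eta\ps\eta\ps\pi\\
\cc\star\xi\ps\pi\succ\xi\star\kk_\pi\ps\pi\quad &
K\star\xi\ps\eta\ps\pi\succ\xi\star\pi &
C\star\xi\ps\eta\ps\zeta\ps\pi\succ\xi\star\zeta\ps\eta\ps\pi\\
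\kk_\pi\star\xi\ps\varpi\succ\xi\star\pi &
E\star\xi\ps\eta\ps\pi\succ\xi\eta\star\pi\quad &
B\star\xi\ps\eta\ps\zeta\ps\pi\succ\xi(\eta\zeta)\star\pi.
\end{array}
\]
The last datum is the \emph{pole} $\bbot$, a set of processes which contains every
process that reduces to one of its elements.

\subsection*{c-terms and $\lambda$-terms}
A \emph{c-term} is built from variables and combinators by application. A closed
one is \emph{proof-like}.

\begin{lemma}\label{beta}
For each c-term $t$ and variable $x$ there is a c-term $\lambda x\,t$, in the other
variables of~$t$, such that
$\lambda x\,t\star\xi\ps\pi\succ t[\xi/x]\star\pi$ for all values of these
variables.
\end{lemma}\noindent
Put $L_x(a)=Wa$, \ $L_y(a)=Cay$ for any other variable or constant $y$, and
$L_{uv}(a)=L_v(L_u(BBa))$. Since
$BBa\star\xi\ps\eta\ps\zeta\ps\pi\succ a\star\xi\ps\eta\zeta\ps\pi$, induction on
$t$ gives $L_t(a)\star\xi\ps\pi\succ a\star\xi\ps t[\xi/x]\ps\pi$. Take
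$\lambda x\,t=L_t(KI)$.\cqfd

\noindent
Any other translation with this property, such as that of~\cite{source}, would do
as well.

\subsection*{Realizability}
Formulas are those of second order logic, written with $\to$ and $\forall$. We
write $A_1,\dots,A_n\to F$ for iterated implication, and put
$\bot\equiv\forall X\,X$, \ $\neg A\equiv A\to\bot$, \
$\exists z\,A\equiv\neg\forall z\neg A$. The connectives
$\land,\lor,\leftrightarrow$ are defined classically from $\to$ and $\bot$.

A \emph{model} has a set $P$ of individuals and functions on $P$. These include
$0$ and a bijection $s:P\to P\setminus\{0\}$, so that $\NN\subset P$. Its $k$-ary
predicates are all the maps $P^k\to\cP(\Pi)$. A closed formula $F$ with parameters
has a value $\|F\|\subset\Pi$, and $\xi\force F$ (``$\xi$ realizes $F$'') means
that $\xi\star\pi\in\bbot$ for all $\pi\in\|F\|$. Atomic formulas get their values
from the predicates, and
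\[
\|A\to F\|=\{\xi\ps\pi\,;\ \xi\force A,\ \pi\in\|F\|\},\qquad
\|\forall z\,F\|=\textstyle\bigcup_z\|F[z]\|.
\]
Thus $\|\bot\|=\Pi$. In auxiliary formulas we allow any subset of $\Pi$ as an
atom, and quantifiers over any set.

\begin{lemma}[Adequacy]\label{adequacy}
If $x_1:A_1,\dots,x_n:A_n\vdash t:F$ in classical natural deduction, and
$\xi_i\force A_i$ for each $i$, then $t[\xi_1/x_1,\dots,\xi_n/x_n]\force F$.
\end{lemma}\noindent
By induction on the derivation. The rules for $\to$ follow from
$\xi\eta\star\pi\succ\xi\star\eta\ps\pi$ and lemma~\ref{beta}. The rules for
$\forall$ leave the term unchanged. They are sound because a term realizes
$\forall z\,F$ iff it realizes every instance, and every formula defines a
predicate. Finally $\kk_\pi\force A\to F$ when $\pi\in\|A\|$, so $\cc$ realizes
Peirce's law $((A\to F)\to A)\to A$.\cqfd

\noindent
{\bfseries Notation.} We write $\force F$ when \emph{one} proof-like term realizes
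$F$ for all the values of the parameters under consideration, and for all poles.
By lemma~\ref{adequacy}, this property is preserved by classical deduction. The
words ``by logic'' refer to this.

\smallskip\noindent
Let $\|x\ne y\|$ be $\Pi$ if $x,y$ are the same individual and $\emptyset$
otherwise, and let $x=y$ be the formula $\neg(x\ne y)$. It is equivalent to Leibniz
equality, since $I\force x=x$ and
$\lambda h\lambda u\,\cc(\lambda k\,h(ku))\force(x=y,Zx\to Zy)$.
Likewise, given a relation $\trl$ on $P$, let $\|x\ntrl y\|$ be $\Pi$ if the
relation holds and $\emptyset$ otherwise, and let $x\trl y$ be the formula
$\neg(x\ntrl y)$.

\begin{lemma}\label{wf}
If $\trl$ is well founded, then ``every non empty predicate has a minimal
element'' is realized:
$\force\forall X[\forall x(\forall y(Xy\to y\ntrl x)\to\neg Xx)\to\forall x\neg Xx]$.
\end{lemma}\noindent
Let $\Y=UU$ with $U=\lambda u\lambda f\,f(uuf)$, so that
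$\Y\star\xi\ps\rho\succ\xi\star\Y\xi\ps\rho$. Let $\xi$ realize the hypothesis. We
show by $\trl$-induction on $x$ that $\Y\star\xi\ps\rho\in\bbot$ for all
$\rho\in\|\neg Xx\|$. The value of $Xy\to y\ntrl x$ is $\|\neg Xy\|$ if $y$ is below
$x$, and is empty otherwise. So $\Y\xi\force\forall y(Xy\to y\ntrl x)$ by the
induction hypothesis, and $\xi\star\Y\xi\ps\rho\in\bbot$.\cqfd

\subsection*{Integers}
Put $\Int(x)\equiv\forall X(\forall y(Xy\to Xsy),X0\to Xx)$. The numerals are
$\ul0=\lambda f\lambda z\,z$ and $\ul{n+1}=\sigma\ul n$, where
$\sigma=\lambda n\lambda f\lambda z\,f(nfz)$. By adequacy, $\ul n\force\Int(n)$.

\begin{lemma}\label{integers}\ \\
i)~There is a proof-like $T$ such that, if $\theta\ul n\force F[n]$ for all
$n\in\NN$, then $T\theta\force\forall x(\Int(x)\to F[x])$.\\
ii)~Let $j,k$ range over $\NN$. If\/ $\force F[j,k]$ in each of the three cases
$j<k$, $j=k$, $j>k$, then $\force\Int(j),\Int(k)\to F[j,k]$.
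\end{lemma}\noindent
i)~Let $Zx\equiv\neg e(x)$, where $e(n)=\{\ul n\ps\pi\,;\,\pi\in\Pi\}$ and
$e(x)=\emptyset$ for $x\notin\NN$. Then
\[
\lambda h\,h\ul0\force Z0,\quad
\lambda z\lambda h\,z(\lambda n\,h(\sigma n))\force Zy\to Zsy,\quad
\lambda z\,\cc(\lambda k\,z(\lambda n\,k(\theta n)))\force Zx\to F[x].
\]
The first two give $\force\Int(x)\to Zx$. Compose with the third and abstract
over $\theta$.

\smallskip\noindent
ii)~Apply (i) twice. It remains to compare two numerals, which is done as
in~\cite{bar}: with $U=\lambda a\lambda b\,ba$, the process
$\ul kU(K\eta)(\ul jU(K\xi))\star\pi$ reduces to $\xi\star\pi$ if $j<k$, and to
$\eta\star\pi$ otherwise.\cqfd

\subsection*{Standard algebras}
In a \emph{standard} algebra, terms and stacks are freely generated from the
combinators and from countably many further instructions and stack constants. The
stacks are numbered by a bijection $\pi\mapsto\mathsf n_\pi$ from $\Pi$ onto $\NN$.
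One instruction, $\varsigma$, is allowed in proof-like terms and has the
additional rule
\[
\varsigma\star\xi\ps\pi\succ\xi\star\ul{\mathsf n_\pi}\ps\pi.
\]
From now on, $\cA$ is a standard algebra with an arbitrary pole, and $\cM$ is an
$\cA$-model with a surjection $\varepsilon:P\to\cP(\Pi)^\NN$. (For the well ordering
theorem of~\cite{source}, take $P=\cP(\Pi)^\NN$ and the identity.) Put
$\|n\eps x\|=\varepsilon(x)(n)$ for $n\in\NN$, and $\|y\eps x\|=\emptyset$ for
$y\notin\NN$. The following formula says that every set of integers is represented
by an individual:
\[
\mathrm{RPN}\ \equiv\ \forall X\exists x\forall y(\Int(y)\to(Xy\leftrightarrow y\eps x)).
\]

\begin{proposition}\label{rpnM}
$\force\mathrm{RPN}$.
\end{proposition}\noindent
Given $X$, choose $x$ with $\varepsilon(x)(n)=\|Xn\|$ for all $n\in\NN$, and apply
lemma~\ref{integers}(i).\cqfd

\section*{The generic model}
Since $P$ is uncountable, we can identify it with $\omega_1\times P$. Well order the
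second factor. Let $\trl$ be the strict lexicographic order, and let the function
$\delta:P\to P$ be the second projection. Then $\trl$ well orders $P$, and:
\begin{equation}\label{cofinal}
\text{for each }z\in P,\text{ every countable subset of $P$ has a strict upper
bound $x$ with }\delta x=z.
\end{equation}
Let $x\lessgtr y$ be the formula $x\trl y\lor x=y\lor y\trl x$. In general it is
not realized, since a program has no access to $x$ and $y$. We shall add a generic
set on which $\trl$ is total and $\delta$ is onto.

\subsection*{Conditions}
A \emph{condition} is a countable subset of $P\times\Pi$. The letters $p,q,r$ range
over the set $Q$ of conditions. Put $\overline p(x)=\{\pi\,;\,(x,\pi)\in p\}$ and
$p(x)\equiv\neg\overline p(x)$. We read $p(x)$ as ``$x$ belongs to $p$''. Define:
\begin{gather*}
\one=\emptyset,\qquad
p\et q=\{(x,K\ps\pi)\,;\,(x,\pi)\in p\}\cup\{(x,KI\ps\pi)\,;\,(x,\pi)\in q\},\\
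q\le p\ \equiv\ \forall x(p(x)\to q(x)),\qquad
\Ch[p]\ \equiv\ \forall x\forall y(p(x),p(y)\to x\lessgtr y).
\end{gather*}
So $\Ch[p]$ says that $p$ is a chain. Note that $\one\et\one=\one$ and that $\et$
preserves inclusions.

\begin{lemma}\label{conditions}\ \\
i)~$\force\neg\one(x)$ \ and \ $\force(p\et q)(x)\leftrightarrow p(x)\lor q(x)$.\\
ii)~$\force\Ch[\one]$ \ and \ $\force q\le p,\Ch[q]\to\Ch[p]$. If $u,v$ are built
from variables and $\one$ with $\et$, and every variable of $v$ occurs in $u$, then
$\force\Ch[u]\to\Ch[v]$.\\
iii)~If $p\subset q$, then every realizer of\/ $\Ch[q]$ is itself a realizer
of\/ $\Ch[p]$.
\end{lemma}\noindent
i)~Every term realizes $\overline\one(x)$. The terms $\lambda h\,hK$ and
$\lambda h\,h(KI)$ realize the implications from $\overline{p\et q}(x)$ to
$\overline p(x)$ and to $\overline q(x)$, and
$\lambda a\lambda b\lambda i\,iab\force
\overline p(x),\overline q(x)\to\overline{p\et q}(x)$.\\
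ii)~From (i), by logic.\\
iii)~We have $\overline p(x)\subset\overline q(x)$, hence $\|q(x)\|\subset\|p(x)\|$,
hence $\|\Ch[p]\|\subset\|\Ch[q]\|$.\cqfd

\noindent
We shall use (i) and (ii) without mention.

\subsection*{The algebra $\cB$}
The terms of $\cB$ form the set $\Lambda\times Q$, its stacks $\Pi\times Q$, and its
processes $\Lambda\times\Pi\times Q$. Its pole $\bbbot$ is defined by
\[
(\xi,\pi,p)\in\bbbot\quad\Longleftrightarrow\quad
\xi\star\tau\ps\pi\in\bbot\ \text{ for all }\tau\force\Ch[p].
\]
Each combinator $c$ is interpreted by $(c^*,\one)$, and the operations are
\[
\begin{array}{ll}
(\xi,p)\ps(\pi,q)=(\xi\ps\pi,\,p\et q),\qquad&(\xi,p)\star(\pi,q)=(\xi,\pi,\,p\et q),\\
(\xi,p)(\eta,q)=(\ap\xi\eta,\,p\et q),&\kk_{(\pi,q)}=(\kappa\kk_\pi,\,q).
\end{array}
\]
In the following definitions, each $\gamma$ is a proof-like term, which is chosen in
the next proof:
\[
\ap=\lambda x\lambda y\lambda m\,x(\gamma m)y,\quad
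\kappa=\lambda k\lambda m\lambda x\,k(x(\gamma m)),\quad
\cc^*=\lambda m\lambda x\,\cc(\lambda k\,x(\gamma m)(\kappa k)).
\]
Put $x^*=x$ for a variable, and $(tu)^*=\ap t^*u^*$. The rule of each of the six other
combinators reads
$c\star x_1\ps\ldots\ps x_n\ps\pi\succ t_0\star t_1\ps\ldots\ps t_j\ps\pi$, where the
$t_i$ are built from the variables by application. We set
$c^*=\lambda m\lambda x_1\dots\lambda x_n\,t_0^*(\gamma m)t_1^*\dots t_j^*$.
This defines the \emph{compilation} $t^*$ of every c-term $t$ without $\varsigma$.

\begin{proposition}\label{algebra}
$\cB$ is a realizability algebra. If the variables $x_i$ of a c-term $t$ are given the
values $(\theta_i,\one)$, the value of $t$ in $\cB$ is $(t^*[\theta_i/x_i],\one)$.
\end{proposition}\noindent
Write the left and right sides of any of the nine rules, in $\cB$, as $(\xi,\pi,u)$
and $(\xi',\pi',v)$. Every condition variable of $v$ occurs in $u$. For example, in the
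rule for application, $u=(p\et q)\et r$ and $v=p\et(q\et r)$. So, in the term
$\ap$, $\kappa$ or $c^*$ which belongs to this rule, we can take
$\gamma\force\Ch[u]\to\Ch[v]$. By lemma~\ref{beta}, the definitions give in each
case $\xi\star\tau\ps\pi\succ\xi'\star\gamma\tau\ps\pi'$. Hence, if the right side is in
$\bbbot$, so is the left side. The second claim follows from $\one\et\one=\one$.\cqfd

\subsection*{The model $\cN$ and forcing}
Let $\cN$ be the $\cB$-model with the individuals and functions of $\cM$. We write
$\vv A\subset\Pi\times Q$ for its values and $\fforce$ for its realizability
relation. The notation $\fforce A$ means that $(\theta,\one)\fforce A$ for one
proof-like term $\theta$ of $\cA$, independent of the parameters and of the pole. By
proposition~\ref{algebra} and lemma~\ref{adequacy}, this is preserved by classical
deduction.

For a formula $A$ of $\cN$, we define the formula $\Box_pA$ of $\cM$, read
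``$p$ forces $A$'':
\[
\Box_pA\ \equiv\ \forall q(\Ch[p\et q]\to A^q),\qquad\text{where }
A^q=\{\pi\,;\,(\pi,q)\in\vv A\}.
\]
By the definition of $\bbbot$, \ $(\xi,p)\fforce A$ \emph{means exactly}
$\xi\force\Box_pA$.

\begin{proposition}\label{forcing}\ \\
i)~$\Box_p\forall z\,A$ and $\forall z\,\Box_pA$ have the same value.\\
ii)~$\force\Box_p(A\to F)\leftrightarrow\forall q(\Box_qA\to\Box_{p\et q}F)$.\\
iii)~$\force q\le p,\Box_pA\to\Box_qA$ \ and \ $\force(\Ch[p]\to\Box_pA)\to\Box_pA$.\\
iv)~If\/ $\fforce A_1,\dots,A_n\to F$ (with $n\ge0$), then
$\force\Box_pA_1,\dots,\Box_pA_n\to\Box_pF$.
\end{proposition}\noindent
Item (i) is immediate, and (iii) follows from the definition by logic.
In (ii), let $\eta\force\Box_qA$ and $(\pi,r)\in\vv F$ vary. The value of the left side
consists of the stacks $\tau\ps\eta\ps\pi$ with $\tau\force\Ch[p\et(q\et r)]$. That of the
right side consists of the stacks $\eta\ps\tau\ps\pi$ with
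$\tau\force\Ch[(p\et q)\et r]$. So the two implications are realized by
$\lambda f\lambda a\lambda m\,f(\gamma m)a$ and
$\lambda f\lambda m\lambda a\,fa(\gamma'm)$, where $\gamma,\gamma'$ move the
parentheses. For (iv), apply (ii) $n$ times, then (iii).\cqfd

\noindent
A predicate $Z$ of $\cM$, such as $\varepsilon$, is read in $\cN$ by setting
$\vv{Z\vec x}=\|Z\vec x\|\times Q$. For $\bot$, $\ne$ and $\ntrl$, this agrees with
their definitions in $\cN$. Call a formula \emph{first order} if it is built with
$\to$ and individual quantifiers from such predicates and from $\Int$.

\begin{theorem}\label{absolute}
Every first order formula $F$ is \emph{absolute}, that is,
$\force\Box_pF\leftrightarrow(\Ch[p]\to F)$.\\
In particular, $\fforce F$ iff\/ $\force F$.
\end{theorem}\noindent
The second claim is the case $p=\one$. We prove the first by induction on $F$.

\noindent$\bullet$~If $F$ is $Z\vec t$, then $\Box_pF$ is $\forall q(\Ch[p\et q]\to F)$.
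Take $q=\one$ in one direction, and use $\Ch[p\et q]\to\Ch[p]$ in the other.

\noindent$\bullet$~If $F$ is $\forall x\,A$, use proposition~\ref{forcing}(i).

\noindent$\bullet$~If $F$ is $A\to A'$, then $\Box_pF$ is equivalent to
$\forall q((\Ch[q]\to A),\Ch[p\et q]\to A')$. Again take $q=\one$ in one direction. In the
other, $\Ch[p\et q]$ gives both $\Ch[p]$ and $\Ch[q]$.

\noindent$\bullet$~If $F$ is $\Int(x)$, let $Z$ be the predicate $y\mapsto\|\Int(y)\|$ of
$\cM$. The formulas $Z0$ and $\forall y(Zy\to Zsy)$ are realized in $\cM$, hence in
$\cN$ by the previous cases. So $\fforce\Int(x)\to Zx$, and
proposition~\ref{forcing}(iv) gives $\force\Box_p\Int(x)\to(\Ch[p]\to\Int(x))$.
Conversely, the same item gives $\force\Box_p\Int(0)$ and
$\force\Box_p\Int(y)\to\Box_p\Int(sy)$. Hence $\force\Int(x)\to\Box_p\Int(x)$, and we
conclude by proposition~\ref{forcing}(iii).\cqfd

\noindent
It follows that, if $A$ is first order and $F$ is arbitrary,
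\begin{equation}\label{hyp}
\force(A\to\Box_pF)\to\Box_p(A\to F).
\end{equation}
Indeed, assume $A\to\Box_pF$ and $\Box_qA$. To prove $\Box_{p\et q}F$ we may assume
$\Ch[p\et q]$. This gives in turn $\Ch[q]$, $A$, $\Box_pF$ and $\Box_{p\et q}F$.

\begin{lemma}[Density]\label{density}
Suppose that a condition $p'$ and an individual $x_p$ are associated with each $p$, so
that $\force p'\le p$, \ $\force\Ch[p]\to\Ch[p']$ \ and \ $\force\Box_{p'}A[x_p]$. Then
$\fforce\exists x\,A[x]$.
\end{lemma}\noindent
By proposition~\ref{forcing}(ii) and the absoluteness of $\bot$, we must derive a
contradiction from $\Box_p\forall x\neg A[x]$ and $\Ch[p]$, uniformly in $p$. The first
hypothesis gives $\Box_{p'}\neg A[x_p]$, hence $\Box_{p'}\bot$, that is
$\neg\Ch[p']$. The second gives $\Ch[p']$.\cqfd

\section*{Conservation of the reals}
We come to the main step: every condition has an extension which decides all the
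formulas $Xn$.

\begin{theorem}\label{decision}
There is a proof-like term $\theta$ with the following property. With each unary
predicate $X$ of $\cN$ and each condition $p$, one can associate a condition
$p'=p\et r$ such that:\\
i)~$\force\Ch[p]\to\Ch[p']$;\\
ii)~$\theta\ul n\force\forall q(\Box_qXn,\,\Ch[p'\et q]\to\Box_{p'}Xn)$ for all $n\in\NN$.
\end{theorem}\noindent
We define conditions $r_k$ and $q_k$ by recursion on $k\in\NN$, writing $D_k$ for the
formula $\Ch[(p\et r_k)\et q_k]$.

\smallskip\noindent
$\bullet$~The condition $r_k$ is given by \
$\overline{r_k}(x)=\bigcup_{j<k}\|\Int(j),D_j\to\overline{q_j}(x)\|$.

\smallskip\noindent
$\bullet$~Suppose that the stack of number $k$ has the form $\ul n\ps\tau\ps\pi$, and that
some condition $q$ satisfies
\begin{equation}\label{test}
(\pi,q)\in\vv{Xn}\qquad\text{and}\qquad\tau\force\Ch[(p\et r_k)\et q].
\end{equation}
Then let $q_k$ be such a $q$. Otherwise let $q_k=\one$.

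\smallskip\noindent
Put $r=\bigcup_kr_k$. All these sets are countable, since $\Pi$ is. By logic, $r(x)$
is equivalent to
\[
(\exists j\in\NN)(\Int(j)\land D_j\land q_j(x)),
\]
and $r_k(x)$ to the same formula with $j$ ranging over $\{0,\dots,k-1\}$. In words, $r$
collects those $q_j$ which are compatible with $p$ and with what was collected before.

\smallskip\noindent
i)~Assume $\Ch[p]$, $p'(x)$ and $p'(y)$. We derive $x\lessgtr y$. If $p(x)$ and $p(y)$,
use $\Ch[p]$. If $p(x)$ and $r(y)$, we have $D_k$ and $q_k(y)$ for some $k$, and we use
$D_k$. The case of $r(x)$ and $p(y)$ is symmetric. In the remaining case, we have
$\Int(j),D_j,q_j(x)$ and $\Int(k),D_k,q_k(y)$ for some $j,k\in\NN$. By
lemma~\ref{integers}(ii), we may treat the three relative positions of $j$ and $k$
separately. If $j=k$, use $D_k$. If $j<k$, then $r_k(x)$, and we use $D_k$ again. If
$j>k$, then $r_j(y)$, and we use $D_j$. This deduction does not depend on $X$ or $p$.

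\smallskip\noindent
ii)~The hypotheses $\Int(k)$ and $D_k$ imply $r\le q_k$. So there is a proof-like term
$g$, independent of $X,p,q$ and of $k\in\NN$, such that
\[
g\force\Int(k),\,D_k,\,\Ch[p'\et q]\to\Ch[q\et q_k].
\]
We take
\[
\theta=\lambda n\lambda x\lambda m\;\varsigma\,(\lambda k\lambda n'\lambda t\;x(gktm))\,n.
\]
Let $\xi\force\Box_qXn$, \ $\mu\force\Ch[p'\et q]$ \ and \
$\tau\ps\pi\in\|\Box_{p'}Xn\|$. Let $k$ be the number of the stack
$\ul n\ps\tau\ps\pi$. Then
\[
\theta\ul n\star\xi\ps\mu\ps\tau\ps\pi\ \succ\ \xi\star g\ul k\tau\mu\ps\pi,
\]
and we must show that this process is in $\bbot$. By the choice of $\tau\ps\pi$, there is
a condition $q'$ such that $(\pi,q')\in\vv{Xn}$ and $\tau\force\Ch[(p\et r)\et q']$. Since
$r_k\subset r$, lemma~\ref{conditions}(iii) shows that the \emph{same} term $\tau$
realizes $\Ch[(p\et r_k)\et q']$. Thus $q'$ satisfies~\eqref{test} at stage $k$, and
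therefore so does~$q_k$:
\[
(\pi,q_k)\in\vv{Xn}\qquad\text{and}\qquad\tau\force D_k.
\]
It follows that $g\ul k\tau\mu\force\Ch[q\et q_k]$, so
$g\ul k\tau\mu\ps\pi\in\|\Box_qXn\|$. As $\xi\force\Box_qXn$, we are done.\cqfd

\begin{theorem}\label{rpnN}
$\fforce\mathrm{RPN}$.
\end{theorem}\noindent
Given $X$ and $p$, take $p'$ from theorem~\ref{decision}, and choose an individual $x$
such that $\|n\eps x\|=\|\Box_{p'}Xn\|$ for all $n\in\NN$. For such $n$,
\eqref{hyp} gives $\force\Box_{p'}(n\eps x\to Xn)$. By
proposition~\ref{forcing}(ii) and theorem~\ref{absolute}, $\Box_{p'}(Xn\to n\eps x)$ is
equivalent to $\forall q(\Box_qXn,\Ch[p'\et q]\to n\eps x)$, which is realized by
$\theta\ul n$. Proposition~\ref{forcing}(iv) and lemma~\ref{integers}(i) now give
\[
\force\forall y(\Int(y)\to\Box_{p'}(Xy\leftrightarrow y\eps x)).
\]
By~\eqref{hyp}, $\force\Box_{p'}\forall y(\Int(y)\to(Xy\leftrightarrow y\eps x))$. We apply
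lemma~\ref{density}. None of the terms depends on~$X$, so the result realizes
RPN.\cqfd

\section*{A well ordering on $\mathbb{R}$}
For $x\in P$, let $\hat x$ be the condition $\{x\}\times\Pi$, so that $\hat x(y)$ is the
formula $y=x$. Define a predicate $J$ of $\cN$ by $\vv{Jx}=\Pi\times\{\hat x\}$. The
\emph{generic chain} is $Gx\equiv\neg Jx$. The formula $\Box_qJx$ has the value of
$\neg\Ch[q\et\hat x]$. So proposition~\ref{forcing}(ii) and the absoluteness of $\bot$ give
\begin{equation}\label{generic}
\force\Box_pGx\leftrightarrow\forall q(\Ch[p\et q]\to\Ch[q\et\hat x]).
\end{equation}

\begin{lemma}\label{chain}\ \\
i)~$\fforce\forall x\forall y(Gx,Gy\to x\lessgtr y)$.\\
ii)~$\fforce\forall z\exists x(Gx\land\delta x=z)$.
\end{lemma}\noindent
i)~Since $x\lessgtr y$ is absolute, it suffices to derive it from $\Box_pGx$, $\Box_qGy$
and $\Ch[p\et q]$. Two applications of~\eqref{generic} give $\Ch[q\et\hat x]$, then
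$\Ch[\hat x\et\hat y]$. Hence $x\lessgtr y$.

\smallskip\noindent
ii)~Given $z$ and $p$, use~\eqref{cofinal} to choose $x$ with $\delta x=z$, strictly above
the countably many $y$ for which $\overline p(y)\ne\emptyset$. Then
$I\force y\ntrl x\to\overline p(y)$ for all $y$, because either the hypothesis is $\bot$
or the conclusion has empty value. So $\force p(y)\to y\trl x$. With $p'=p\et\hat x$, we get
$\force\Ch[p]\to\Ch[p']$ by logic. Moreover $\force\Box_{p'}Gx$ by~\eqref{generic}, and
$\force\Box_{p'}(\delta x=z)$ by theorem~\ref{absolute}. We apply
lemma~\ref{density}.\cqfd

\begin{theorem}\label{main}
Each of the following statements is realized in $\cN$ by a term $(w,\one)$, where $w$ is
proof-like and does not depend on the pole:\\
i)~some binary predicate well orders the individuals;\\
ii)~the subsets of\/ $\NN$ can be well ordered.
\end{theorem}\noindent
We reason by logic in $\cN$. The relation $\trl$ is well founded, by lemma~\ref{wf} applied
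to $\cB$. It is total on $G$, by lemma~\ref{chain}(i). So it well orders $G$: it is
irreflexive and transitive there because a cycle of length $1$, $2$ or $3$ has no minimal
element. By lemma~\ref{chain}(ii), $\delta$ maps $G$ onto the individuals. Comparing
individuals by their least preimages in $G$ gives (i). By theorem~\ref{rpnN}, every subset
of $\NN$ is represented by an individual. Comparing subsets by their least representatives
gives (ii).\cqfd

\subsection*{From proofs to programs}
In a \emph{formula of second order arithmetic}, the individual quantifiers are restricted
to $\Int$, and the predicate quantifiers to subsets of $\Int$.

\begin{theorem}\label{programs}
Let $F$ be a closed formula of second order arithmetic.\\
i)~$\force\Box_\one F\leftrightarrow F$. In particular, $\fforce F$ iff\/ $\force F$.\\
ii)~Let $d_F$ be a proof-like realizer of $\Box_\one F\to F$. If
$x_1:A_1,\dots,x_n:A_n\vdash t:F$ and $(\theta_i,\one)\fforce A_i$ for each $i$, then
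\[
d_F\,(t^*[\theta_1/x_1,\dots,\theta_n/x_n])\force F.
\]
\end{theorem}\noindent
i)~Obtain $F^\dagger$ from $F$ by replacing each quantifier on a subset $X$ of $\Int$ by a
quantifier on a new individual $x$, and each atom $Xu$ by $\Int(u)\land u\eps x$. In second
order logic, RPN implies $F\leftrightarrow F^\dagger$. This equivalence is therefore
realized in $\cM$ (proposition~\ref{rpnM}) and in $\cN$ (theorem~\ref{rpnN}). As
$F^\dagger$ is first order, proposition~\ref{forcing}(iv) and theorem~\ref{absolute} show
that $\Box_\one F$, $\Box_\one F^\dagger$, $F^\dagger$ and $F$ are equivalent in $\cM$.

\smallskip\noindent
ii)~By adequacy in $\cB$ and proposition~\ref{algebra},
$t^*[\theta_1/x_1,\dots,\theta_n/x_n]\force\Box_\one F$.\cqfd

\noindent
The axioms $A_i$ may include RPN and the statements of theorem~\ref{main}. They may also
include any first order formula, or formula of second order arithmetic, which is realized
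in $\cM$, such as the usual axioms of arithmetic~\cite{panorama}. Finally, they may include
any consequence of these. Dependent choice on $\mathbb{R}$ is one, by choosing least
witnesses. The existence of a non trivial ultrafilter on $\NN$ is another, by recursion
along the well ordering. Each of these axioms thus has a fixed proof-like term $\theta_i$,
and the program given by (ii) realizes $F$ in $\cM$ for every pole.

\smallskip\noindent
{\small{\bfseries Remark.} For $F=\bot$, theorem~\ref{absolute} shows that the construction
introduces no inconsistency: a realizer $(\theta,\one)$ of $\bot$ in $\cN$, with $\theta$
proof-like, yields a proof-like realizer of $\bot$ in $\cM$ for the same pole.}

\begin{thebibliography}{99}\small
\bibitem{coquand} T.~Coquand. \emph{Forcing and non principal ultrafilter.} Note, 2012.
\texttt{www.cse.chalmers.se/\~{}coquand/levin.pdf}

\bibitem{easton} W.~Easton. \emph{Powers of regular cardinals.} Ann. Math. Logic 1 (1970),
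139--178.

\bibitem{griffin} T.~Griffin. \emph{A formulae-as-types notion of control.} Proc. POPL 1990,
47--58.

\bibitem{zf} J.-L.~Krivine. \emph{Typed lambda-calculus in classical Zermelo-Fraenkel set
theory.} Arch. Math. Logic 40 (2001), 189--205.

\bibitem{quote} J.-L.~Krivine. \emph{Dependent choice, `quote' and the clock.} Theoret.
Comput. Sci. 308 (2003), 259--276.

\bibitem{panorama} J.-L.~Krivine. \emph{Realizability in classical logic.} Panoramas et
Synth\`eses 27 (2009), 197--229.

\bibitem{source} J.-L.~Krivine. \emph{Alg\`ebres de r\'ealisabilit\'e~: un programme pour bien
ordonner $\mathbb{R}$.} arXiv:1002.3438. English version: \emph{Realizability algebras: a
program to well order $\mathbb{R}$.} Log. Methods Comput. Sci. 7 (3:02) (2011), 1--47.

\bibitem{structure} J.-L.~Krivine. \emph{On the structure of classical realizability models
of ZF.} arXiv:1408.1868.

\bibitem{bar} J.-L.~Krivine. \emph{Bar recursion in classical realisability: dependent choice
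and continuum hypothesis.} arXiv:1502.00112.

\bibitem{fullac} J.-L.~Krivine. \emph{A program for the full axiom of choice.} Log. Methods
Comput. Sci. 17 (3) (2021), 21:1--21:22.

\bibitem{levin} A.~M.~Levin. \emph{One conservative extension of formal mathematical analysis
with a scheme of dependent choice.} 1977 (as cited in~\cite{coquand}).

\bibitem{miquel} A.~Miquel. \emph{Forcing as a program transformation.} Proc. LICS 2011,
197--206.
\end{thebibliography}

\end{document}
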